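# A finite S-adic characterization of minimal dendric shifts on every alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we construct an explicit finite graph whose edges are labelled by the elementary morphisms $a\mapsto ab$ and $a\mapsto ba$. Its primitive infinite paths from an initial vertex are in bijection with the minimal dendric shifts on $d$ letters. The eventually periodic ones correspond to the substitutive shifts. Earlier characterizations use infinitely many morphisms when $d\ge3$, and do not construct them when $d\ge4$. As an application, it is decidable on every alphabet whether a Büchi automaton accepts a uniformly recurrent dendric word.

## 1. Introduction

### Definitions

Let $A=\{1,\dots,d\}$ with $d\ge2$. A shift $X\subseteq A^{\mathbb Z}$ is *over $A$* if every letter occurs in it. Its language is $\mathcal L(X)$, and $\mathcal L_n(X)$ is the set of its words of length $n$.

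The *extension graph* $E_X(w)$ of $w\in\mathcal L(X)$ is the bipartite graph, without isolated vertices, with an edge from the left vertex $a$ to the right vertex $b$ whenever $awb\in\mathcal L(X)$. The shift is *dendric* if all its extension graphs are trees. It then has $(d-1)n+1$ words of length $n$ [B1], so a minimal dendric shift over $A$ has no periodic point.

Morphisms are non-erasing, and $\sigma(Y)$ denotes the set of shifts of the sequences $\sigma(y)$, $y\in Y$. For a sequence $(\sigma_n)_{n\ge0}$ of endomorphisms of $A^*$, put $\sigma_{[n,N)}=\sigma_n\cdots\sigma_{N-1}$. The sequence is *primitive* if for every $n$ there is $N$ such that every $\sigma_{[n,N)}(a)$ contains every letter. In that case the factors of the words $\sigma_{[n,N)}(a)$, $N>n$, form the language of a minimal shift $X^{(n)}$ over $A$, and $X^{(n)}=\sigma_n(X^{(n+1)})$. The sequence *generates* $X^{(0)}$.

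The $2d(d-1)$ *elementary morphisms* are
$$\rho_{a,b}:a\mapsto ab,\qquad \lambda_{a,b}:a\mapsto ba\qquad(a\ne b),$$
where all other letters are fixed.

Put $\alpha_b=\prod_{a\ne b}\lambda_{a,b}$. An *Arnoux–Rauzy shift* is generated by a sequence of the $\alpha_b$ in which each occurs infinitely often. We use the classical fact, recalled in [GLL, §2.2], that its extension graphs are *ordinary*: each has an edge $(a,b)$ such that every edge has left end $a$ or right end $b$. In particular it is dendric. Throughout, $\Phi$ is the Arnoux–Rauzy shift generated by $(\alpha_1\cdots\alpha_d)^\omega$.

### Previous results

- Berthé et al. [B2] proved that every minimal dendric shift is generated by a primitive sequence of elementary morphisms and permutations. For $d\ge3$ this condition is not sufficient.
- Gheeraert, Lejeune and Leroy [GLL] characterized the minimal dendric shifts for $d=3$ by the primitive paths in a graph with two vertices and infinitely many edges, labelled by return morphisms. They asked about larger alphabets and about elementary labels.
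- The best general result I know is due to Gheeraert and Leroy [GL, Theorem 1]. If $\mathcal S$ is a family of *dendric return morphisms* of $A^*$, then a sequence in $\mathcal S^{\mathbb N}$ generates a minimal dendric shift exactly when it is primitive and labels paths in two graphs $\mathcal G^L(\mathcal S)$ and $\mathcal G^R(\mathcal S)$. The family $\mathcal S$ is an input, and the authors point out that they cannot define it explicitly as in the ternary case. By Proposition 3 below, it must be infinite in order to cover all minimal dendric shifts when $d\ge3$.

Espinoza and Leroy have also announced work on the factors and S-adic structure of dendric shifts [EL]. I know of no paper version with which to compare.

### New results

**Theorem 1.** *For every $d\ge2$, Section 3 constructs a directed graph $\mathcal G_d$ with an initial vertex $\Gamma_0$, at most $(8d)^{4d}$ vertices and finitely many edges. Each edge is labelled by an elementary morphism of $A^*$, and the following hold.*

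1. *A shift is a minimal dendric shift over $A$ if and only if it is generated by a primitive sequence labelling an infinite path from $\Gamma_0$.*
2. *This path is unique.*
3. *Every finite path from $\Gamma_0$ extends to an infinite path with primitive label.*
4. *The path is eventually periodic if and only if the shift is substitutive, that is, a morphic image of the shift of a primitive substitution.*

**Corollary 2.**

1. *The dendric return morphisms of $A^*$ for the letter $1$ are exactly the products $\theta\pi$, where $\pi$ is a permutation and $\theta$ is the label of a phase starting at $\Gamma_0$ (Section 3). They therefore form an explicit rational set.*
2. *Let $W\subseteq A^{n+1}$, $n\ge1$, use every letter, and let $F$ be its set of factors. Then $W=\mathcal L_{n+1}(X)$ for some minimal dendric $X$ if and only if the Rauzy graph with edge set $W$ is strongly connected and every $w\in F$ with $|w|<n$ has a tree as its extension graph in $F$.*
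3. *Given $d$ and a Büchi automaton over $A$, one can decide whether it accepts a word whose language is that of a minimal dendric shift over $A$. Hence the common monadic second-order theory of these words is decidable. It is also decidable whether a sofic shift contains a minimal dendric shift over $A$.*

For automata in which every run is accepting, Béaur and Hellouin de Menibus [BH] treated the Sturmian, Arnoux–Rauzy and ternary dendric cases of part 3. Berthé, Karimov and Vahanwala [BKV] extended the method to Büchi automata and classes defined by finitely many substitutions. Theorem 1 brings all minimal dendric shifts within its reach.

The next result explains why Theorem 1 needs a new construction. One can neither restrict [GL] to a finite family nor recognize all elementary representations at once.

**Proposition 3.** *Let $d\ge3$.*

1. *No finite set of return morphisms generates all minimal dendric shifts over $A$.*
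2. *No Büchi automaton recognizes the set of all primitive sequences of elementary morphisms that generate a dendric shift.*

I do not claim that the number of vertices is optimal. For $d=3$ the graph of [GLL] has fewer vertices, at the price of infinitely many edges.

### Method and credit

We carry the shift on a directed graph and split the graph repeatedly. This is the familiar evolution of Rauzy graphs [AR, L] with lengths forgotten, as in train-track splitting [PH]. The proof of Lemma 4 adapts the argument for generalized extension graphs in [B1]. Testing a finite path on an Arnoux–Rauzy shift comes from [GLL, GL], and Section 6 follows the idea of Durand's theorem [D].

The new ingredient is a system of $d$ movable markers and a root. It keeps the alphabet equal to $A$ and the labels elementary, while using only finitely many states.

## 2. Dendric shifts on graphs

A *graph* $\Gamma$ is a finite directed multigraph, with loops allowed, in which every vertex has an incoming and an outgoing edge. Paths are directed. The word "tree" refers to the underlying undirected graph.

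A *shift on $\Gamma$* is a shift $Z$ consisting of bi-infinite edge paths and using every edge. Its language consists of its finite subpaths, including an empty path $\varepsilon_v$ at each vertex $v$. The extension graph $E_Z(w)$ has an edge $(f,g)$ whenever $fwg\in\mathcal L(Z)$.

Let $\mathcal M(\Gamma)$ be the set of minimal shifts on $\Gamma$ all of whose extension graphs are trees. It is empty unless $\Gamma$ is strongly connected. For the *rose*, which has one vertex and one loop for each letter, it is the set of minimal dendric shifts over $A$.

Each operation below either erases a set of edges containing no cycle, or inserts edges between consecutive edges by a local rule. Both preserve minimality, so we only check extension graphs.

We use the following fact.

> **(R)** Let $x$ be a vertex of a tree $H$. Let $H'$ be a tree whose vertices in common with $H$ are exactly the neighbours of $x$. Then $(H-x)\cup H'$ is a tree.

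Indeed, each component of $H-x$ meets $H'$ in exactly one vertex. We call this *replacing $x$ by $H'$*.

**Lemma 4.** *Let $e:u\to v$ be an edge with $u\ne v$, and let $\Gamma/e$ be the graph obtained by contracting it. Erasing $e$ maps $\mathcal M(\Gamma)$ into $\mathcal M(\Gamma/e)$.*

*Proof.* Let $Z\in\mathcal M(\Gamma)$ have image $Z'$. For $y\in\mathcal L(Z)$, let $H(y)$ be the bipartite graph whose edges are the pairs $(f,g)$ such that $f\neq e$ and either $fyg$ or $feyg$ lies in $\mathcal L(Z)$.

We first show that $H(y)$ is a tree. If $ey\notin\mathcal L(Z)$, it equals $E_Z(y)$. Otherwise it is obtained from $E_Z(y)$ by replacing the left vertex $e$ by $E_Z(ey)$. The right vertices of $E_Z(ey)$ are the neighbours of $e$. Its left vertices are new, because they are edges ending at $u$ rather than at $v$. So (R) applies.

A nonempty $w'\in\mathcal L(Z')$ lifts to a unique $w\in\mathcal L(Z)$ that neither begins nor ends with $e$. If $we\notin\mathcal L(Z)$, then $E_{Z'}(w')=H(w)$. Otherwise $E_{Z'}(w')$ is obtained from $H(w)$ by replacing the right vertex $e$ by $H(we)$, and (R) applies in the same way.

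Among empty paths, only the one at the contracted vertex is affected. Take the disjoint trees $E_Z(\varepsilon_u)$ and $E_Z(\varepsilon_v)$, and identify the right vertex $e$ of the first with the left vertex $e$ of the second. This gives a tree in which the neighbours of the identified vertex are exactly the vertices of $E_Z(e)$. Replacing that vertex by $E_Z(e)$ gives the required extension graph, which is therefore a tree. ∎

*Smoothing* a vertex is the inverse of subdividing an edge.

Let $v$ be a vertex, and let $H$ be a spanning tree of the complete bipartite graph on $\mathrm{In}(v)\sqcup\mathrm{Out}(v)$. The *blow-up* $\Gamma_H$ is defined as follows. Delete $v$. Let each $f\in\mathrm{In}(v)$ end at a new vertex $x_f$, and let each $g\in\mathrm{Out}(v)$ start at a new vertex $y_g$. Add an edge $x_f\to y_g$ for each $(f,g)\in H$.

**Lemma 5.**

1. *Subdividing an edge induces a bijection between the sets $\mathcal M$.*
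2. *So does contracting an edge $e:u\to v$, $u\ne v$, that is the only edge leaving $u$ and the only edge entering $v$.*
3. *Erasing the new edges is a bijection from $\mathcal M(\Gamma_H)$ onto $\{Z\in\mathcal M(\Gamma):E_Z(\varepsilon_v)=H\}$. Thus $\mathcal M(\Gamma)$ is identified with $\bigsqcup_H\mathcal M(\Gamma_H)$.*

*Proof.* Call a path *forced* if it starts at a vertex of indegree one or ends at a vertex of outdegree one. Its extension graph is a star.

In parts 1 and 2, the shifts on the two graphs correspond bijectively. So do the unforced paths, and corresponding unforced paths have isomorphic extension graphs.

For part 3, take $Z'\in\mathcal M(\Gamma_H)$ and contract the new edges one at a time. None becomes a loop, since $H$ is a tree. By Lemma 4 the image $Z$ lies in $\mathcal M(\Gamma)$. Since $Z'$ uses every new edge, $E_Z(\varepsilon_v)=H$.

Conversely, such a $Z$ lifts to a unique shift $Z'$ on $\Gamma_H$. An unforced path of $Z'$ does not start at any $x_f$ and does not end at any $y_g$. So it is either empty at an old vertex, or begins and ends with old edges. In both cases its extension graph is isomorphic to that of its image in $Z$. ∎

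## 3. The graph $\mathcal G_d$

### States

A *merge* is a vertex of indegree at least two and outdegree one. A *fork* is a vertex of indegree one and outdegree at least two.

A **state** is a strongly connected graph $\Gamma$ with $d+1$ distinct named vertices, the *letters* $1,\dots,d$ and the *root* $r$, such that:

- every named vertex has indegree and outdegree one;
- every other vertex is a merge or a fork;
- cutting each letter $a$ into a sink $a^{\rm in}$ and a source $a^{\rm out}$ turns $\Gamma$ into a tree $T$.

States are taken up to isomorphism preserving names. The leaves of $T$ are its $d$ sources and $d$ sinks. Every edge of $T$ lies on a path from a source to a sink.

Unnamed vertices have degree at least three, so there are at most $2d-2$ of them. Hence $T$ has at most $4d-1$ vertices, and there are finitely many states.

The *itinerary* of a bi-infinite path is the sequence of named vertices it visits. Its *coding* is the itinerary with $r$ deleted. Since $T$ is a tree, the coding determines the path up to shift. Let $\mathcal D(\Gamma)$ be the set of codings of the shifts in $\mathcal M(\Gamma)$. It is in bijection with $\mathcal M(\Gamma)$.

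The edges that do not enter a letter form a spanning tree of $\Gamma$, and contracting them gives the rose. By Lemma 4, every element of $\mathcal D(\Gamma)$ is a minimal dendric shift over $A$.

For an edge $e$ of $T$, the *branch* $B(e)$ is the component of $T-e$ not containing $r$. Call $e$ *coherent* if $e$ and the edges of $B(e)$ all point towards $r$, or all point away from $r$.

A state is an **hourglass** if both edges at $r$ are coherent. In that case $T$ consists of a tree of merges leading from all sources to $r$, followed by a tree of forks leading from $r$ to all sinks.

The initial state $\Gamma_0$ is the hourglass with edges
$$u\to r\to v,\qquad v\to a\to u\quad(a\in A).$$
By Lemma 5(1,2), $\mathcal D(\Gamma_0)$ is the set of all minimal dendric shifts over $A$.

### Moves

**Reset** (label $\mathrm{id}$). In an hourglass, smooth $r$ and insert a new root on the edge entering the letter $1$. The result is a state. It is not an hourglass, because $d\ge2$.

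**Split** (label $\mathrm{id}$). Take an edge from a merge to a fork. Contract it, blow up the resulting vertex by a tree $H$, and smooth the vertices that are leaves of $H$.

The remaining $x_f$ are forks and the remaining $y_g$ are merges. Cutting at the letters still gives a tree. So the result is a state whenever it is strongly connected, and we allow exactly these $H$.

**Right slide.** Take an edge $e$ pointing away from $r$ and a letter $b$ such that:

- $e$ ends at a merge $m$ whose outgoing edge enters $b$;
- $b^{\rm in}$ is the only sink in $B(e)$.

Let $P=\{p:p^{\rm out}\in B(e)\}$. Smooth the vertex $b$ and insert a new vertex $b$ on $e$. The label is the product of commuting morphisms $\prod_{p\in P}\rho_{p,b}$.

Here $P\ne\emptyset$, because $m$ has a second incoming edge. Also $b\notin P$, since otherwise no path from $m$ could reach $r$. Thus $b^{\rm in}$ and $b^{\rm out}$ lie in different components of $T-e$. Cutting $e$ and rejoining these two leaves gives a tree, so the result is a state.

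**Left slide.** This is the mirror image. The edge $e$ points towards $r$ and starts at a fork whose incoming edge leaves $b$, and $b^{\rm out}$ is the only source in $B(e)$. Put $P=\{p:p^{\rm in}\in B(e)\}$ and move $b$ onto $e$. The label is $\prod_{p\in P}\lambda_{p,b}$.

**Lemma 6.** *A state that is not an hourglass and has no edge from a merge to a fork admits a slide.*

*Proof.* Choose an incoherent edge $e$ with $B(e)$ minimal, and let $m$ be its endpoint in $B(e)$. Then $m$ is a merge or a fork, and all other edges at $m$ are coherent. By symmetry assume that $e$ points away from $r$, so that it enters $m$.

If $m$ were a fork, $e$ would be coherent. So $m$ is a merge. Its other incoming edges are coherent and point towards $r$, so their branches contain no sink.

The outgoing edge of $m$ is coherent and points away from $r$, so it ends neither at a merge nor at $r$. By hypothesis it does not end at a fork. It therefore ends at a sink $b^{\rm in}$, which is the only sink in $B(e)$. ∎

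### The graph

Define $\mathcal G_d^*$ on the states reachable from $\Gamma_0$ by the following rule.

1. From an hourglass there is one edge, the reset.
2. Otherwise, if the state has an edge from a merge to a fork, select one. There is one edge of $\mathcal G_d^*$ for each allowed split at it.
3. Otherwise, select one slide. It is the only outgoing edge.

Any fixed selection rule works. For definiteness, prefer left slides to right slides, and break all other ties by the lexicographic order of the leaf sets of the branches $B(e)$.

**Proposition 7.** *Let $\Gamma$ be a vertex of $\mathcal G_d^*$.*

1. *Let $\Gamma\to\Gamma'$ have label $\sigma$, and put $\sigma(r)=r$. Then $\sigma$ maps itineraries of $\Gamma'$ to itineraries of $\Gamma$, and maps $\mathcal D(\Gamma')$ into $\mathcal D(\Gamma)$.*
2. *For each $X\in\mathcal D(\Gamma)$ there is exactly one pair, consisting of an edge $\Gamma\to\Gamma'$ with label $\sigma$ and a shift $Y\in\mathcal D(\Gamma')$, such that $X=\sigma(Y)$.*

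*In part 1, the assertion about itineraries is made only for splits and slides.*

*Proof.* For resets and splits this follows from Lemma 5, since its correspondences preserve codings, and for splits also itineraries. A discarded $H$ gives a graph with empty $\mathcal M$.

For a right slide, $\Gamma$ and $\Gamma'$ are subdivisions of one graph, so Lemma 5(1) identifies $\mathcal M(\Gamma)$ with $\mathcal M(\Gamma')$. A bi-infinite path enters $B(e)$ either through the new $b$ or through a letter $p\in P$. It then leaves through the old $b$, meeting no named vertex in between. Every visit to the old $b$ arises in this way. Hence the old itinerary is obtained from the new one by replacing each $p\in P$ with $pb$. Left slides are symmetric. ∎

A **phase** is a path in $\mathcal G_d^*$ from an hourglass to the next hourglass it visits. The label of a finite path is the composition $\sigma_0\sigma_1\cdots$ of its edge labels.

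**Lemma 8.**

1. *There are at most $d^2$ consecutive splits on any path.*
2. *Let $\theta$ label a path that begins with a reset and contains no other reset. Then $1$ can occur in $\theta(a)$ only as the first letter. If the path is a phase, every $\theta(a)$ begins with $1$.*

*Proof.* (1) Consider the set of pairs $(a,b)$ for which $T$ has a path from $a^{\rm out}$ to $b^{\rm in}$. A split creates no such pair. The complete bipartite graph in a split has at least two vertices on each side, so $H$ omits some edge $(f,g)$. Extend the path through $f$ and $g$ to a path of $T$ from a source to a sink. It is the only path between its endpoints, and the split destroys it. So the set shrinks strictly.

(2) Let $\Delta$ be the state just after the reset. In an itinerary of $\Delta$, a letter is immediately preceded by $r$ if and only if it is $1$. By Proposition 7, $\theta$ maps itineraries of the final state to itineraries of $\Delta$. Every letter $a$ occurs in some itinerary, and $\theta(a)$ contains no $r$. This proves the first assertion. In an hourglass every letter is immediately preceded by $r$, which proves the second. ∎

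The label of a phase is therefore not the identity, so every phase contains a slide. A path consisting of identity edges thus has length at most $2d^2+1$.

We obtain $\mathcal G_d$ from $\mathcal G_d^*$ in two steps.

- Subdivide each slide into $|P|$ edges, labelled by its elementary factors in increasing order of $p$.
- Take as edges the paths consisting of zero or more identity edges followed by one elementary edge, with the label of that last edge.

The graph $\mathcal G_d$ is finite and computable from $d$. There are $2^{n-1}n^{n-2}$ oriented trees on $n$ labelled vertices, so its number of vertices is at most
$$d\sum_{n=2d+1}^{4d-1}2^{n-1}n^{n-2}\le(8d)^{4d}.$$

Infinite paths from $\Gamma_0$ in the two graphs correspond bijectively. The correspondence preserves primitivity, the generated shift and eventual periodicity. It is therefore enough to prove Theorem 1 for $\mathcal G_d^*$.

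**Examples.** For $d=2$, let $\Delta$ be the reset of $\Gamma_0$. Two splits of $\Delta$ are allowed. Omitting the pair $22$ is followed by the slide $\lambda_{2,1}$, which leads to $\Gamma_0$. Omitting $11$ is followed by $\rho_{1,2}$, which leads to $\Delta$. We recover the classical description of Sturmian shifts by the primitive sequences in $\{\lambda_{2,1},\rho_{1,2}\}^{\mathbb N}$.

For $d=3$, the first split $H=\{11,12,23,31,33\}$ begins, among others, phases with labels
$$\lambda_{2,1}\,\rho_{2,3}^k\,\lambda_{3,2}:\quad1\mapsto1,\quad2\mapsto123^k,\quad3\mapsto123^{k+1}\qquad(k\ge1).$$
Thus the infinite family $\delta^{(k)}$ of [GLL] comes from a single cycle.

## 4. Characterization and uniqueness

**Lemma 9.** *If $\Gamma$ is an hourglass, every Arnoux–Rauzy shift $Y$ over $A$ belongs to $\mathcal D(\Gamma)$.*

*Proof.* In $T$ there is a path from every source to every sink. Every edge lies between some source and $r$, or between $r$ and some sink. So $Y$ is the coding of a minimal shift $Z$ on $\Gamma$.

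We need only consider a path $w\in\mathcal L(Z)$ that starts at a merge and ends at a fork. Let $y$ be the word of letters it visits. For an edge $f$ entering the merge, let $C_f$ be the set of letters whose sources lead to $f$ in $T$. For an edge $g$ leaving the fork, let $C'_g$ be the set of letters whose sinks are reached from $g$. The $C_f$ are pairwise disjoint, as are the $C'_g$. The pair $(f,g)$ is an edge of $E_Z(w)$ exactly when $E_Y(y)$ has an edge in $C_f\times C'_g$.

Let $(a,b)$ be an edge of $E_Y(y)$ meeting all its edges. There is at most one $f_0$ with $a\in C_{f_0}$, and at most one $g_0$ with $b\in C'_{g_0}$. Every edge of $E_Z(w)$ contains $f_0$ or $g_0$. If both exist, they are adjacent. So $E_Z(w)$ is a star, or two stars with adjacent centres, and hence a tree. ∎

**Lemma 10.** *Let $Y$ be a minimal shift over $A$. If for every $k$ some $Y_k\in\mathcal D(\Gamma)$ satisfies $\mathcal L_k(Y_k)=\mathcal L_k(Y)$, then $Y\in\mathcal D(\Gamma)$.*

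*Proof.* The case $k=2$ shows that the two-letter words of $Y$ correspond to paths in $T$ covering all edges. So $Y$ codes a minimal shift $Z$ on $\Gamma$. The paths of length $\ell$ in $Z$ are determined by $\mathcal L_{\ell+3}(Y)$. Hence each extension graph of $Z$ is an extension graph of the lift of some $Y_k$, and is a tree. ∎

Given the labels $\theta_0,\theta_1,\dots$ of consecutive phases, put
$$\Theta_k=\theta_0\cdots\theta_{k-1},\qquad w_0=\varepsilon,\qquad w_{k+1}=\Theta_k(1)\,w_k.$$
Then $|w_k|\ge k$.

**Lemma 11.** *For every right-infinite word $x$, the word $\Theta_k(x)$ begins with $w_k$. Consequently $\mathcal L_k(\Theta_k(Y))$ is the same for all shifts $Y$ over $A$.*

*Proof.* By Lemma 8, $\theta_k(x)=1x'$ for some $x'$. So $\Theta_{k+1}(x)=\Theta_k(1)\Theta_k(x')$, and the first claim follows by induction. It implies that $\mathcal L_k(\Theta_k(Y))$ is the set of factors of length $k$ of the words $\Theta_k(a)w_k$, $a\in A$. ∎

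### Proof of Theorem 1(1,2)

*Every minimal dendric shift has a primitive path.* Let $X_0=X\in\mathcal D(\Gamma_0)$. Proposition 7 gives a unique infinite path $(\Gamma_n)$, with labels $(\sigma_n)$, together with shifts
$$X_n\in\mathcal D(\Gamma_n),\qquad X_n=\sigma_n(X_{n+1}).$$
Call it the *canonical path* of $X$.

Suppose it has a last reset, at time $n$. By Lemma 8(1), infinitely many slides follow. Each increases $\sum_a|\sigma_{[n,N)}(a)|$. But the words $\sigma_{[n,N)}(a)$ lie in $\mathcal L(X_n)$ and contain at most one $1$, so their lengths are bounded by minimality. This contradiction shows that there are infinitely many phases.

Fix $n$ such that $\Gamma_n$ is an hourglass, and define $\Theta_k$ and $w_k$ from the phases that follow. By Lemma 11, the word $\Theta_k(a)w_k$ lies in $\mathcal L(X_n)$ and begins with $w_k$. It therefore has period $|\Theta_k(a)|$ and length greater than $k$. Since $X_n$ has no periodic point, $|\Theta_k(a)|\to\infty$ for every $a$. By minimality, these words eventually contain every letter.

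This holds for arbitrarily large $n$, and every letter occurs in its own image under every label. So $(\sigma_n)$ is primitive. The shift it generates is contained in $X$, hence equals $X$.

*Every primitive path is canonical.* Let $(\Gamma_n)$ be a path from $\Gamma_0$ with primitive label $(\sigma_n)$. For each $n$, primitivity gives $N$ such that $\sigma_{[n,N)}(a)$ contains at least two occurrences of $1$. By Lemma 8(2), the path has no last reset.

Fix $n$, and choose $m\ge n$ such that $\Gamma_m$ is an hourglass. Define $\Theta_k$ from the phases after time $m$, and let $m_k$ be the time at which $k$ of them are complete. Then
$$X^{(n)}=\sigma_{[n,m)}\Theta_k(X^{(m_k)}).$$
By Lemma 9 and Proposition 7,
$$Y_k:=\sigma_{[n,m)}\Theta_k(\Phi)\in\mathcal D(\Gamma_n).$$
By Lemma 11, and because $\sigma_{[n,m)}$ is non-erasing, $Y_k$ and $X^{(n)}$ have the same words of length $k$. Lemma 10 gives $X^{(n)}\in\mathcal D(\Gamma_n)$.

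Taking $n=0$ shows that $X^{(0)}$ is minimal dendric. Taking all $n$ shows that the given path is the canonical path of $X^{(0)}$, which proves uniqueness. ∎

## 5. There are no dead ends

**Proposition 12.** *For every strongly connected graph $\Gamma$, the set $\mathcal M(\Gamma)$ is nonempty.*

*Proof.* For a cycle this is clear. Otherwise, by Lemma 5(1,2), we may assume that $\Gamma$ has one vertex $r$ of indegree and outdegree one, and that all other vertices are merges or forks. There is at least one of each. By Lemma 5, it suffices to prove the claim after finitely many splits, defined as before but without letters.

Call a merge *settled* if the path leaving it reaches $r$ without meeting a fork. Suppose some merge is unsettled. Take a shortest path from an unsettled merge $m$ to $r$, and let $\ell$ be its length. Its second vertex $v$ is neither $r$ nor a settled merge. By minimality of $\ell$ it is not an unsettled merge either. So $v$ is a fork. Let $g$ be the second edge of the path.

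Contract $m\to v$ to a vertex $z$. Choose a path that starts with $g$ and stops at its first return to $z$, and let $f$ be its last edge. Split using
$$H=(\mathrm{In}(z)\times\{g\})\cup(\{f\}\times\mathrm{Out}(z)).$$
In the blow-up, every vertex reaches some $x_{f'}$ and is reached from some $y_{g'}$. For all $f'$ and $g'$ there is a path
$$x_{f'}\to y_g\to\cdots\to x_f\to y_{g'}.$$
So the result is strongly connected.

After smoothing, $m$ and $v$ have been replaced by one merge $y_g$ and one fork $x_f$. Settled merges stay settled, and $y_g$ is at distance at most $\ell-1$ from $r$. Hence either the number of unsettled merges decreases, or it is unchanged and $\ell$ decreases. After finitely many splits, all merges are settled.

The merges and $r$ now form a tree directed towards $r$. The predecessor of a fork is a fork or $r$, and strong connectivity excludes a cycle of forks. So the forks and $r$ form a tree directed away from $r$. The remaining edges go from forks to merges, and there are at least two of them. Placing a letter on each gives an hourglass over some alphabet, to which Lemma 9 applies. ∎

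**Proof of Theorem 1(3).** Let a finite path from $\Gamma_0$ end at $\Gamma$ and have label $\sigma$. By Proposition 12 there is $Y\in\mathcal D(\Gamma)$. By Proposition 7, the canonical path of $\sigma(Y)$ extends the given path. ∎

## 6. Eventually periodic paths

**Proof of Theorem 1(4).** An eventually periodic primitive sequence generates a substitutive shift by definition.

Conversely, let the minimal dendric shift $X$ equal $\psi(Z)$, where $Z$ is the shift of a primitive substitution $\varphi$. Then $X$ is aperiodic and linearly recurrent. By [DHS, Theorem 24 and Proposition 25], there is an integer $K$ such that consecutive occurrences of any nonempty word $w$ in a point of $X$ are at distance between $|w|/K$ and $K|w|$.

Let $Y_k$ be the shift reached after $k$ phases of the canonical path, so that $X=\Theta_k(Y_k)$.

*Claim.* In $\Theta_k(y)$, for $y\in Y_k$, the word $w_k$ occurs exactly at the starts of the blocks $\Theta_k(y_i)$.

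This is trivial for $k=0$. Assume it for $k$. By Lemma 8, the $\Theta_{k+1}$-blocks start exactly at the $\Theta_k$-blocks of the letter $1$. Each such position is an occurrence of $w_{k+1}=\Theta_k(1)w_k$.

By the induction hypothesis, $w_k$ therefore occurs in $w_{k+1}$ exactly at the offsets $0$ and $|\Theta_k(1)|$. So any occurrence of $w_{k+1}$ starts a $\Theta_k$-block equal to $\Theta_k(1)$. Its letter is $1$, since $\Theta_k$ is injective. This proves the claim.

For $k\ge1$, let $n$ be least such that all images of letters under $\tau=\psi\varphi^n$ have length at least $|w_k|$. By the Perron–Frobenius theorem their lengths are at most $C|w_k|$, with $C$ independent of $k$. Also $X=\tau(Z)$.

Let $z\in Z$. An occurrence of $w_k$ starting in $\tau(z_i)$, together with the next occurrence, lies inside $\tau(z_i\cdots z_{i+K+1})$. By the claim, the letters of the $\Theta_k$-blocks starting in $\tau(z_i)$ therefore form a word
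$$F_k(z_i\cdots z_{i+K+1})\in A^*$$
that depends only on the indicated window and has length at most $CK+1$.

The function $F_k$ and the fixed shift $Z$ determine $Y_k$. There are finitely many such functions, so there are finitely many shifts $Y_k$. Hence some pair (state, shift) repeats along the canonical path. By Proposition 7(2), the path is eventually periodic. ∎

## 7. Proof of Corollary 2

### Part 1

A return morphism for $1$ is an injective morphism whose images of letters begin with $1$ and contain no other $1$. As in [GL], every letter is required to occur in some image. The morphism $\sigma$ is *dendric* if every word avoiding $1$ has a tree as its extension graph in the set of factors of the words $\sigma(a)1$. By [GL, §3], this holds if and only if $\sigma(\Phi)$ is dendric.

Let $\theta$ label a phase from $\Gamma_0$. Then $\theta\pi$ is a return morphism for $1$ by Lemma 8. Since $\pi(\Phi)$ is an Arnoux–Rauzy shift, $\theta\pi(\Phi)$ is dendric by Lemma 9 and Proposition 7.

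Conversely, let $\sigma$ be a dendric return morphism for $1$, and let $\theta$ label the first phase of the canonical path of $\sigma(\Phi)$. Both $\sigma(A)$ and $\theta(A)$ equal the set of return words to $1$ in this shift. So $\sigma=\theta\pi$ for a permutation $\pi$. ∎

### Part 2

Necessity is clear. For sufficiency, let $G_k$, $0\le k\le n$, be the Rauzy graph with vertices $F\cap A^k$ and edges $F\cap A^{k+1}$. Each edge goes from its prefix to its suffix. Since $G_n$ is strongly connected, every word of $F$ is read along a bi-infinite path of $G_n$. So for $w\in F$ with $|w|<n$, the extension graph of $w$ spans $\mathrm{In}(w)\sqcup\mathrm{Out}(w)$.

For $k<n$, blow up every vertex of $G_k$ by its extension graph. Each old edge now satisfies the hypothesis of Lemma 5(2), and contracting all old edges gives $G_{k+1}$. By Lemma 5, every element of $\mathcal M(G_{k+1})$ is the two-block presentation of an element of $\mathcal M(G_k)$.

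Proposition 12 provides an element of $\mathcal M(G_n)$. It is the $(n+1)$-block presentation of a minimal dendric shift $X$. It uses every edge, so $\mathcal L_{n+1}(X)=W$. ∎

### Part 3

We use the desubstitution method of [BH, BKV]. Consider a primitive path from $\Gamma_0$, with labels $(\sigma_n)$ and shift $X$, and put $S_n=\sigma_{[0,n)}$. By Lemma 11, the words $S_n(c)$ converge to an infinite word $\xi$ that does not depend on the letter $c$.

A *chain* is a sequence of letters $a_n$ and words $s_n$ such that $a_ns_n$ is a suffix of $\sigma_n(a_{n+1})$. Its *value* is the finite or infinite word $S_0(s_0)S_1(s_1)\cdots$.

We claim that the right-infinite words with language $\mathcal L(X)$ are exactly the infinite values and the words $s\xi$ with $s$ a finite value.

To see this, desubstitute a point $x\in X$ successively into the shifts $X^{(n)}$. Let $a_n$ be the letter of level $n$ covering position $-1$, and let $s_n$ be what follows it in $\sigma_n(a_{n+1})$. For each $n$ there is a right-infinite word $x'_n$ with
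$$x_0x_1\cdots=S_0(s_0)\cdots S_{n-1}(s_{n-1})\,S_n(x'_n).$$
This gives one inclusion. For the other, $S_0(s_0)\cdots S_{n-1}(s_{n-1})$ is a suffix of $S_n(a_n)$, and $S_n(a_nc)\in\mathcal L(X)$ for some letter $c$. Letting $n\to\infty$ and using minimality proves the claim.

By compactness there are letters $b_n$ and words $t_n$ with $\sigma_n(b_{n+1})=b_nt_n$. For every such choice,
$$\xi=b_0\,S_0(t_0)S_1(t_1)\cdots.$$

Now let $\mathcal A$ be a Büchi automaton. An automaton reading a path of $\mathcal G_d$ can maintain a finite table. For each letter $c$ and each pair of states $q,q'$ of $\mathcal A$, the table records whether $S_n(c)$ labels a run from $q$ to $q'$, and whether it labels such a run through an accepting state. The table at time $n+1$ is determined by the table at time $n$ and by $\sigma_n$.

The automaton guesses a chain and follows a run of $\mathcal A$ on its value, processing $S_n(s_n)$ at time $n$. It also guesses whether the value is infinite.

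- If so, it requires infinitely many nonempty pieces on which the run meets an accepting state.
- If not, it guesses at the outset the state $q$ at which this run ends. It checks that $s_n$ is eventually empty and that the run ends at $q$. In parallel it follows an accepting run from $q$ on $\xi$, by guessing $(b_n,t_n)$.

These are $\omega$-regular conditions. So is primitivity: one guesses a factorization into blocks whose Boolean incidence matrices are positive. By Theorem 1, the problem reduces to emptiness of a computable Büchi automaton, which is decidable.

The logical statement follows from Büchi's theorem. The statement on sofic shifts is the case in which all states are initial and accepting. ∎

## 8. Proof of Proposition 3

### Part 1

For $k\ge1$, consider the return morphism
$$\delta_k:\quad1\mapsto1,\quad2\mapsto123^k,\quad3\mapsto123^{k+1},\quad j\mapsto1j\quad(j\ge4).$$
Among the factors of the words $\delta_k(a)1$ that avoid $1$, only the following have at least two extensions on each side.

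| Word | Edges of its extension graph |
|---|---|
| $\varepsilon$ | $11,\ 12,\ 23,\ 31,\ 33$, and $1j,\ j1$ for $j\ge4$ |
| $3^i$, $1\le i<k$ | $23,\ 33,\ 31$ |
| $3^k$ | $21,\ 23,\ 31$ |

All these graphs are trees, so $\delta_k$ is dendric. By [GL, §3], it maps every Arnoux–Rauzy shift to a dendric shift. Hence $X_k=\delta_k\alpha_1^k(\Phi)$ is minimal dendric, and it contains both $1^k$ and $3^k$.

Suppose $X_k=\sigma(Y)$, where $\sigma$ is a return morphism for some word. All the words $\sigma(a)$ begin with the same letter, and one of $1^k$, $3^k$ avoids that letter. Hence $\max_a|\sigma(a)|>k$. No finite set of return morphisms can therefore serve for all $k$. ∎

### Part 2

Regard
$$u=\rho_{2,1},\qquad v=\rho_{3,1}\cdots\rho_{d,1},\qquad t=\alpha_1\cdots\alpha_d$$
as words in the elementary morphisms. The sequence $u^kv^\ell t^\omega$ is primitive. It generates the image $X_{k,\ell}$ of $\Phi$ under
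$$1\mapsto1,\qquad2\mapsto21^k,\qquad j\mapsto j1^\ell\quad(j\ge3).$$
The shift $X_{k,k}=\alpha_1^k(\Phi)$ is Arnoux–Rauzy, hence dendric.

Every point of $\Phi$ is a concatenation of the images of letters under $\alpha_1\alpha_2$, which are $121$, $12$ and $121j$ for $j\ge3$. So in $X_{k,\ell}$, a run of $1$'s following a $2$ has length at most $k+2$. A run following a letter $j\ge3$ has length exactly $\ell+1$ and is followed by $2$.

If $\ell\ge k+3$, the extension graph of $1^\ell$ therefore has exactly the edges $(1,2)$ and $(j,1)$ for $j\ge3$. It is disconnected, so $X_{k,\ell}$ is not dendric.

Suppose a Büchi automaton with $k$ states recognized the set in question. An accepting run on $u^kv^kt^\omega$ would be in the same state after two different numbers of copies of $v$. The automaton would then accept $u^kv^{k+3p}t^\omega$ for some $p\ge1$, a contradiction. ∎
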